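# A short proof of the efficiency of Asymptotic Risk Estimates for prediction under check loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee, Brown and Rusmevichientong tune shrinkage predictors under check loss by minimizing an Asymptotic Risk Estimate (ARE), built from Hermite expansions, sample splitting and thresholding. Their main theorem states that the ARE approximates the predictive risk in mean square, uniformly in the tuning parameter. We give a short, elementary proof of this theorem for their estimator. Under their assumptions the risk has an exactly unbiased estimate in closed form, and we show that the ARE is close to it at every data vector. The theorem then reduces to computing the variance of an average of independent Lipschitz functions. The argument gives a polynomial rate in place of an iterated logarithmic one, needs no restriction on the means, and also leads quickly to oracle optimality.

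**Keywords:** Empirical Bayes prediction; check loss; unbiased risk estimates; oracle inequality; Hermite polynomials.

## 1. Introduction

We study Empirical Bayes prediction of a high-dimensional Gaussian vector under the check loss of Koenker and Bassett (1978), which charges different linear penalties for predicting too low and too high. Under quadratic loss, shrinkage rules can be tuned by minimizing an unbiased risk estimate (Stein, 1981; Xie, Kou and Brown, 2012). For check loss, Mukherjee, Brown and Rusmevichientong (2015), hereafter MBR, constructed a biased substitute, the ARE, and showed that it serves the same purpose. Their theory rests on one approximation theorem, their Theorem 1.1.

MBR prove that theorem by bounding the bias and variance of the ARE separately, in three ranges of the unknown mean. We compare the ARE with a second estimator instead. This estimator is exactly unbiased, and the comparison involves neither the unknown mean nor the distribution of the data.

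The rest of Section 1 fixes the model, states the results and defines the two estimators. The whole proof of the main theorem is in Section 2. No result of MBR is used.

### 1.1. Basic Setup

The past $X_i\sim N(\theta_i,\nu_{p,i})$ and the future $Y_i\sim N(\theta_i,\nu_{f,i})$, $1\le i\le n$, are all independent. The variances are known and $n\ge2$. Predicting $Y_i$ by $q$ costs
$$b_i(Y_i-q)^++h_i(q-Y_i)^+=w_i\,\rho_{\beta_i}(q-Y_i),$$
where $b_i,h_i>0$, $w_i=b_i+h_i$, $\beta_i=b_i/w_i$ and $\rho_\beta(y)=y^+-\beta y$.

Throughout, $\xi$ is a standard normal variable independent of everything else, with density $\phi$ and distribution function $\Phi$. For $y\in\mathbb R$ and $v\ge0$ put
$$\psi_\beta(y,v)=\mathbb E\,\rho_\beta(y+\sqrt v\,\xi).$$
Direct integration gives, for $v>0$,
$$\psi_\beta(y,v)=\sqrt v\,G_\beta(y/\sqrt v),\qquad G_\beta(y)=\phi(y)+y\Phi(y)-\beta y. \tag{1.1}$$
Variances of independent normals add, and $\rho_\beta$ is 1-Lipschitz. Hence, for real $a$,
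$$\mathbb E\,\psi_\beta(y+a\xi,v)=\psi_\beta(y,v+a^2), \tag{1.2}$$
$$|\psi_\beta(y,v)-\psi_\beta(y',v')|\le|y-y'|+|\sqrt v-\sqrt{v'}|. \tag{1.3}$$
We write $\psi_i$ for $\psi_{\beta_i}$.

*Class of Shrinkage Estimators.* For $\eta\in\mathbb R$ and $\tau\in[0,\infty]$, consider the predictors associated with the prior $N(\eta,\tau)$:
$$\hat q_i(\eta,\tau)=\alpha_iX_i+(1-\alpha_i)\eta+m_i,\qquad \alpha_i=\frac{\tau}{\tau+\nu_{p,i}},\qquad m_i=\sqrt{\nu_{f,i}+\alpha_i\nu_{p,i}}\;\Phi^{-1}(\beta_i).$$
Their predictive loss and risk are
$$L_n(\eta,\tau)=\frac1n\sum_{i=1}^n w_i\,\psi_i\big(\hat q_i(\eta,\tau)-\theta_i,\ \nu_{f,i}\big),\qquad R_n(\eta,\tau)=\mathbb E\,L_n(\eta,\tau).$$
The class $\mathcal S^0$ has $\eta=0$, and in that case we omit $\eta$ from the notation. The class $\mathcal S^G$ has $\eta=\bar X_n$, and in $\mathcal S$ the location $\eta$ is also tuned.

### 1.2. Main Results

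We begin with $\mathcal S^0$. The assumptions are those of MBR.

**Assumptions**

*A1.* $0<\inf_i\beta_i\le\sup_i\beta_i<1$ and $\sup_iw_i<\infty$.

*A2.* $\limsup_n n^{-1}\sum_{i=1}^n|\theta_i|<\infty$.

*A3.* $\sup_i\nu_{p,i}/\nu_{f,i}<1/(4e)$, $\ \sup_i\nu_{f,i}<\infty$ and $\inf_i\nu_{p,i}>0$.

The estimate $\widehat{\mathrm{ARE}}_n(\tau)$, defined in Section 1.3, depends on threshold constants $\gamma_i>0$. Put
$$\varepsilon_n=\frac1n\sum_{i=1}^n n^{-\gamma_i^2/2},\qquad B=\sup_i w_i\sqrt{\nu_{f,i}+\nu_{p,i}}.$$

**Theorem 1.1 (Uniform Pointwise Approximation of the Risk).** *Under A1 and A3, for every $n\ge2$,*
$$\sup_{\boldsymbol\theta\in\mathbb R^n}\ \sup_{\tau\in[0,\infty]}\ \mathbb E\big(\widehat{\mathrm{ARE}}_n(\tau)-R_n(\tau)\big)^2\le121\,B^2\varepsilon_n^2 .$$
*If $\gamma_*=\inf_i\gamma_i>0$, the right side is at most $121B^2n^{-\gamma_*^2}$. In particular, it tends to zero after multiplication by $(\log\log n)^8$.*

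The last assertion contains Theorem 1.1 of MBR, who also assume A2. The condition $\gamma_*>0$ is implicit in their proof, which treats $\gamma$ as a fixed constant. Remark 2.1 shows that their statement is false if the $\gamma_i$ may decay arbitrarily.

Below, $C$ denotes constants that depend only on the bounds in A1–A3.

**Theorem 1.2 (Uniform Approximation of the Loss).** *Under A1–A3,*
$$\mathbb E\sup_\tau|L_n(\tau)-R_n(\tau)|\le Cn^{-1/4},\qquad \mathbb E\sup_\tau|\widehat{\mathrm{ARE}}_n(\tau)-L_n(\tau)|\le C\varepsilon_n .$$

The first bound is a quantitative form of Theorem 1.2 of MBR. The second has the supremum inside the expectation, a form that they describe as difficult to obtain.

Let $\Lambda_n\subset[0,\infty]$ be a finite grid whose image under $t=\tau/(1+\tau)$ comes within $\delta_n$ of every point of $[0,1]$. The grid of MBR has $\delta_n$ of order $1/\log\log n$. Let $\hat\tau_n$ minimize $\widehat{\mathrm{ARE}}_n$ over $\Lambda_n$.

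**Theorem 1.3 (Oracle Optimality).** *Under A1–A3,*
$$\mathbb E\Big[L_n(\hat\tau_n)-\min_{\tau\in[0,\infty]}L_n(\tau)\Big]\le C(\varepsilon_n+\delta_n).$$

**Corollary 1.1.** *Suppose also that $\gamma_*>0$ and $\delta_n\to0$. For any random $\tilde\tau_n\in[0,\infty]$, including the oracle minimizer of $L_n$, and any $\epsilon>0$,*
$$\mathbb P\{L_n(\hat\tau_n)\ge L_n(\tilde\tau_n)+\epsilon\}\to0,\qquad \limsup_n\mathbb E\,[L_n(\hat\tau_n)-L_n(\tilde\tau_n)]\le0 .$$

These two statements contain Theorems 1.3 and 1.4 and Corollary 1.1 of MBR.

### 1.3. Construction of the Risk Estimates

*The ARE of MBR.* Set
$$\sigma_i=\sqrt{\nu_{f,i}+\alpha_i^2\nu_{p,i}},\qquad W_i=\frac{\hat q_i(\tau)-X_i}{\sigma_i},\qquad s_i=-\frac{(1-\alpha_i)\sqrt{\nu_{p,i}}}{\sigma_i}.$$
In the notation of MBR, $W_i=c_i+d_iX_i$ and $s_i=d_i\sqrt{\nu_{p,i}}$. Here $c_i=m_i/\sigma_i$, which they display in the normalization $\nu_{f,i}=1$.

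The constants $\gamma_i>0$ are chosen so that
$$\kappa_i:=\gamma_i+\sqrt{2\nu_{p,i}/\nu_{f,i}}\le(2e)^{-1/2}. \tag{1.4}$$
MBR give two ranges for $\gamma_i$, in their Sections 1.3 and 2.2, and (1.4) covers both. The threshold and the degree are
$$\lambda_i=\gamma_i\sqrt{2\log n},\qquad K_i=1+\lceil2e^2\kappa_i^2\log n\rceil .$$

Fix a coordinate and drop its index. Put $v=2s^2$, let $H_k$ be the probabilists' Hermite polynomials, and define
$$S(u)=\sum_{k=0}^K\frac{G_\beta^{(k)}(0)}{k!}\,v^{k/2}H_k(u/\sqrt v). \tag{1.5}$$
When $v=0$, read $v^{k/2}H_k(u/\sqrt v)$ as $u^k$. Let $\tilde S(u)$ be the point of $[-n,n]$ nearest to $S(u)$. With an independent $Z\sim N(0,1)$, put $U=W+sZ$, $V=W-sZ$ and
$$T=\begin{cases}-\beta U,&V<-\lambda,\\ \tilde S(U),&|V|\le\lambda,\\ (1-\beta)U,&V>\lambda.\end{cases}$$
Let $\hat T=\mathbb E_ZT$, the average over $Z$ with the data fixed. Then
$$\widehat{\mathrm{ARE}}_n(\tau)=\frac1n\sum_{i=1}^nw_i\sigma_i\hat T_i .$$

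*An Unbiased Risk Estimate.* We compare the ARE with
$$\widehat{\mathrm{URE}}_n(\tau)=\frac1n\sum_{i=1}^nw_i\,\psi_i\big(\hat q_i(\tau)-X_i,\ \nu_{f,i}+(2\alpha_i-1)\nu_{p,i}\big). \tag{1.6}$$
This is the formula for the loss, with $X_i$ in place of $\theta_i$ and an adjusted variance. It is defined whenever $\nu_{p,i}\le\nu_{f,i}$. The adjusted variance equals $\sigma_i^2(1-s_i^2)$, so the $i$th summand is $w_i\sigma_i\psi_i(W_i,1-s_i^2)$.

**Proposition 1.1 (Deterministic Comparison).** *Under A1 and A3, for every data vector, every $\tau$ and every $i$,*
$$|\hat T_i-\psi_i(W_i,1-s_i^2)|\le10\,n^{-\gamma_i^2/2}.$$
*Consequently, $|\widehat{\mathrm{ARE}}_n(\tau)-\widehat{\mathrm{URE}}_n(\tau)|\le10B\varepsilon_n$.*

### 1.4. Background and Previous Work

The ARE and the limit theorems about it are due to MBR, who build on the use of Hermite expansions by Cai and Low (2011). Their proof of the main theorem, the only one we know, uses Krasikov's (2004) bound on Hermite polynomials, a second moment inequality of Cai and Low, and seven large deviation estimates. None of these is needed here.

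Two of our devices are classical. Unbiased estimation of a Gaussian average by reducing its variance goes back at least to Kolmogorov (1950). Cancelling real Gaussian noise by adding imaginary Gaussian noise appears in Stefanski (1989) and Stefanski and Cook (1995). Under quadratic loss, the variance adjustment in (1.6) gives Stein's estimate for linear rules. The passage from uniform risk estimation to oracle optimality follows Xie, Kou and Brown (2012).

In a related problem, Chen et al. (2025) tune selection rules with an almost unbiased estimate, because no unbiased estimate of moderate growth exists there. In the present problem the future noise smooths the loss enough to allow an exact one. Our contribution is to notice this and to prove Proposition 1.1.

### 1.5. Further Results

For general $\eta$, define $\widehat{\mathrm{ARE}}_n(\eta,\tau)$ and $\widehat{\mathrm{URE}}_n(\eta,\tau)$ by replacing every $X_i$ with $X_i-\eta$. Let $\mu_n=n^{-1}\sum_i|X_i|$, and let $I_n$ be a data-dependent compact interval contained in $[-A\mu_n,A\mu_n]$, where $A$ is a constant.

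The choice $I_n=\{\bar X_n\}$ gives $\mathcal S^G$. For $\mathcal S$, MBR use the interval between the sample quantiles of levels $\min_i\beta_i$ and $\max_i\beta_i$. This also qualifies under A1, since a sample $p$-quantile has absolute value at most $\mu_n/\min(p,1-p)$.

**Theorem 1.4 (Data-Driven Locations).** *Assume A1–A3, and let $C$ depend also on $A$. Then*
$$\mathbb E\sup_{\eta\in I_n,\,\tau}|\widehat{\mathrm{ARE}}_n(\eta,\tau)-L_n(\eta,\tau)|\le C\varepsilon_n .$$
*Let $(\hat\eta_n,\hat\tau_n)$ minimize $\widehat{\mathrm{ARE}}_n$ over a finite subset of $I_n\times[0,\infty]$ that is $\delta_n$-dense in the coordinates $(\eta,t)$. Then*
$$\mathbb E\Big[L_n(\hat\eta_n,\hat\tau_n)-\min_{\eta\in I_n,\,\tau}L_n(\eta,\tau)\Big]\le C(\varepsilon_n+\delta_n).$$
*For $\widehat{\mathrm{URE}}_n$, both conclusions hold with $n^{-1/4}$ in place of $\varepsilon_n$, even if $1/(4e)$ is replaced by $1$ in A3.*

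For $\mathcal S$, MBR intersect $I_n$ with a fixed grid. That intersection can be empty, for example when all the $\beta_i$ are equal, so we require density in $I_n$ instead.

### 1.6. Organization of the Paper

Section 2 proves Theorem 1.1 and Proposition 1.1. Section 3 proves the other results for $\mathcal S^0$, and Section 4 treats $\mathcal S$ and $\mathcal S^G$.

## 2. Proof of Theorem 1.1 and Explanation of the Comparison

We first deduce the theorem from Proposition 1.1 and then prove the proposition.

### 2.1. Proof of Theorem 1.1

Put $y_i=m_i-(1-\alpha_i)\theta_i$. Then
$$\hat q_i-\theta_i\sim N\big(y_i,\alpha_i^2\nu_{p,i}\big),\qquad \hat q_i-X_i\sim N\big(y_i,(1-\alpha_i)^2\nu_{p,i}\big).$$
Since $(2\alpha_i-1)+(1-\alpha_i)^2=\alpha_i^2$, identity (1.2) shows that the $i$th summands of $L_n(\tau)$ and $\widehat{\mathrm{URE}}_n(\tau)$ both have mean $w_i\psi_i(y_i,\sigma_i^2)$.

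By (1.3), each of these summands is a $w_i$-Lipschitz function of $X_i$, so its variance is at most $w_i^2\nu_{p,i}\le B^2$. By independence,
$$\mathbb EF=R_n(\tau),\qquad \operatorname{Var}F\le B^2/n\qquad\text{for }F=L_n(\tau)\text{ and }F=\widehat{\mathrm{URE}}_n(\tau). \tag{2.1}$$
Proposition 1.1 and Minkowski's inequality now give
$$\Big\{\mathbb E\big(\widehat{\mathrm{ARE}}_n(\tau)-R_n(\tau)\big)^2\Big\}^{1/2}\le10B\varepsilon_n+Bn^{-1/2}\le11B\varepsilon_n,$$
where the last step uses $\gamma_i<1$. ∎

### 2.2. Overview and Reduction to the Univariate Case

Fix a coordinate, drop the subscripts $i$ and $\beta$, and treat $W$ as a fixed real number. Since $s^2\le\nu_p/\nu_f$, the tuning constants satisfy
$$\gamma+\sqrt2\,|s|\le\kappa,\qquad 2\kappa^2\le1/e,\qquad K\ge2e^2\kappa^2\log n. \tag{2.2}$$
In particular $v=2s^2\le1/4$. Define
$$g(u)=\psi(u,1-v).$$
By (1.2), $\mathbb E_Z\,g(U)=\psi(W,1-s^2)$. It is therefore enough to prove
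$$\mathbb E_Z|T-g(U)|\le10\,n^{-\gamma^2/2}. \tag{2.3}$$

Each of the three branches of $T$ approximates $g$. The linear branches are its asymptotes. The next lemma handles the polynomial branch.

**Lemma 2.1 (Remainder of the Hermite Series).** *For $0\le v\le1/4$, $K\ge1$ and $u\in\mathbb R$,*
$$|S(u)-g(u)|\le\sqrt2\;2^{-K/2}e^{u^2}.$$

*Proof.* Since $G''=\phi$, $G(0)=\phi(0)$ and $G'(0)=\frac12-\beta$, the function $G$ is entire, with
$$G(z)=\big(\tfrac12-\beta\big)z+\phi(0)\sum_{j\ge0}\frac{(-1)^{j-1}z^{2j}}{(2j-1)\,2^jj!}.$$
Let $G_K$ be its Taylor polynomial of degree $K$ at zero. For complex $z$ the series gives
$$|G(z)|\le|z|+e^{|z|^2/2},\qquad |G(z)-G_K(z)|\le\sum_{2j>K}\frac{|z|^{2j}}{2^jj!}\le2^{-K/2}e^{|z|^2}. \tag{2.4}$$

Put $\zeta=u+\mathrm i\sqrt v\,\xi$. We have $\mathbb E\zeta^k=v^{k/2}H_k(u/\sqrt v)$, because both sides have exponential generating function $e^{ua-va^2/2}$. Hence $S(u)=\mathbb E\,G_K(\zeta)$.

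For real $a$, (1.1) and (1.2) give
$$\mathbb E\,G(u+a\xi)=\sqrt{1+a^2}\;G\big(u/\sqrt{1+a^2}\big).$$
Both sides are analytic in the disc $|a|<1/\sqrt2$. For the left side, this follows by domination from the first bound in (2.4) and $|u+a\xi|^2/2\le u^2+|a|^2\xi^2$. So the identity also holds at $a=\mathrm i\sqrt v$, where it reads $\mathbb E\,G(\zeta)=g(u)$.

The second bound in (2.4) now yields
$$|S(u)-g(u)|\le2^{-K/2}\,\mathbb E\,e^{u^2+v\xi^2}=\frac{2^{-K/2}e^{u^2}}{\sqrt{1-2v}}\le\sqrt2\;2^{-K/2}e^{u^2}.\qquad∎$$

### 2.3. Detailed Proof of Proposition 1.1

We prove (2.3). The point is that $U=V+2sZ$ whatever the value of $W$. Thus each condition on $V$ locates $U$ up to a term that involves only $Z$.

**The polynomial branch.** By (1.3), $0\le g(u)\le1+|u|$, so
$$(g(u)-n)^+\le g(u)^2/n\le2e^{u^2}/n.$$
Projection onto $[-n,n]$ is 1-Lipschitz, and it moves $g(u)$ by $(g(u)-n)^+$. Lemma 2.1 therefore gives
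$$|\tilde S(u)-g(u)|\le\big(\sqrt2\;2^{-K/2}+2/n\big)e^{u^2}\le4\,n^{-4\kappa^2}e^{u^2}.$$
The last step uses (2.2), together with $e^2\log2>4$ and $4\kappa^2<1$.

On the event $|V|\le\lambda$, (2.2) also gives
$$|U|\le\gamma\sqrt{2\log n}+2|s||Z|\le\sqrt2\,\kappa\max\big(\sqrt{\log n},|Z|\big),$$
so $e^{U^2}\le n^{2\kappa^2}e^{Z^2/e}$. Since $\mathbb E\,e^{Z^2/e}=(1-2/e)^{-1/2}<2$,
$$\mathbb E_Z\big[|T-g(U)|;\ |V|\le\lambda\big]\le8\,n^{-2\kappa^2}\le8\,n^{-\gamma^2/2}. \tag{2.5}$$

**The linear branches.** On the event $V>\lambda$ we have $U>\lambda+2sZ$. Since $\rho(y)-(1-\beta)y=(-y)^+$,
$$0\le g(U)-T=\mathbb E_\xi\big(-U-\sqrt{1-v}\,\xi\big)^+\le\mathbb E_\xi\big(-\lambda-2sZ-\sqrt{1-v}\,\xi\big)^+ .$$
The variable $2sZ+\sqrt{1-v}\,\xi$ is centered normal with variance $\omega^2=1+v\le2$. Hence
$$\mathbb E_Z\big[|T-g(U)|;\ V>\lambda\big]\le\mathbb E(\omega\xi-\lambda)^+\le\omega\,\phi(\lambda/\omega)\le e^{-\lambda^2/4}=n^{-\gamma^2/2}.$$
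On the event $V<-\lambda$, the same bound follows from $\rho(y)+\beta y=y^+$ and $U<-\lambda+2sZ$.

Adding these two bounds to (2.5) proves (2.3). Multiplying by $w_i\sigma_i\le B$ and averaging over $i$ gives the second assertion of the proposition. ∎

This completes the proof of Theorem 1.1.

**Remark 2.1.** The constants $\gamma_i$ cannot be allowed to decay arbitrarily. Take $w_i=\nu_{f,i}=1$, $\nu_{p,i}=1/100$, $\beta_i=\Phi(1)$, $\gamma_i=1/(10i)$ and $\tau=\infty$. Then $W_i=1$ and $s_i=0$. For all but $O(\sqrt{\log n})$ indices we have $\lambda_i<1$, so $\hat T_i=1-\Phi(1)$, whereas the target is $\psi_i(1,1)=\phi(1)$. The remaining terms are bounded by Proposition 1.1. Thus $\widehat{\mathrm{ARE}}_n(\infty)-R_n(\infty)$ has a nonzero limit.

## 3. Proofs of the Oracle Results for Estimators in $\mathcal S^0$

Proposition 1.1 lets us work with $\widehat{\mathrm{URE}}_n$, for which a standard net argument suffices. We keep the parameter $\eta$ for use in Section 4, and we use $t=\tau/(1+\tau)\in[0,1]$ as a coordinate.

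**Lemma 3.1 (Continuity and Concentration).** *Assume A1–A3, with $1$ in place of $1/(4e)$. Let $F$ be $L_n$ or $\widehat{\mathrm{URE}}_n$, and let $M\ge0$.*

I. *On $[-M,M]\times[0,1]$, the function $F$ is Lipschitz in $(\eta,t)$ with constant $C(1+M+\mu_n)$.*

II. *$\mathbb E\sup_{|\eta|\le M,\,\tau}|F-R_n|\le C_M\,n^{-1/4}$, where $C_M$ depends also on $M$.*

*Proof.* The factor $\alpha_i=t/(t+(1-t)\nu_{p,i})$ has derivative at most $\max(\nu_{p,i},1/\nu_{p,i})\le C$. The quantities $\nu_{f,i}+\alpha_i\nu_{p,i}$ and $\nu_{f,i}+(2\alpha_i-1)\nu_{p,i}$ are bounded away from zero, so their square roots are $C$-Lipschitz in $t$. Hence $\hat q_i$ is $C(1+M+|X_i|)$-Lipschitz in $(\eta,t)$, and I follows from (1.3).

By A2, $\mathbb E\mu_n\le C$, so $R_n=\mathbb EL_n$ is $C_M$-Lipschitz. Apply (2.1) to the data $X_i-\eta$ to get $\mathbb E(F-R_n)^2\le B^2/n$ at each fixed $(\eta,t)$. On an equally spaced $k\times k$ grid, bounding the maximum of the squares by their sum gives $\mathbb E\max|F-R_n|\le Bk/\sqrt n$. By I, passing from the grid to the whole rectangle adds at most $C_M/k$ in expectation. Take $k=\lceil n^{1/4}\rceil$. ∎

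### 3.1. Proof of Theorem 1.2

Lemma 3.1 with $M=0$ gives the first bound, and also $\mathbb E\sup_\tau|\widehat{\mathrm{URE}}_n-L_n|\le Cn^{-1/4}$. The second bound follows from Proposition 1.1, because (1.4) implies $n^{-1/4}\le\varepsilon_n$. ∎

### 3.2. Proof of Theorem 1.3 and Corollary 1.1

Let $\tau'$ be a grid point within $\delta_n$, in the coordinate $t$, of a minimizer of $L_n$. Since $\widehat{\mathrm{ARE}}_n(\hat\tau_n)\le\widehat{\mathrm{ARE}}_n(\tau')$, part I of Lemma 3.1 gives
$$0\le L_n(\hat\tau_n)-\min_\tau L_n(\tau)\le2\sup_\tau|\widehat{\mathrm{ARE}}_n-L_n|+C(1+\mu_n)\delta_n. \tag{3.1}$$
Taking expectations and using Theorem 1.2 proves Theorem 1.3. The corollary follows from $L_n(\tilde\tau_n)\ge\min_\tau L_n(\tau)$ and Markov's inequality. ∎

## 4. Proofs for Estimators in $\mathcal S$ and $\mathcal S^G$

*Proof of Theorem 1.4.* Put $Q=n^{-1}\sum_i|X_i-\theta_i|$. Then $\mathbb EQ^2\le C$ and $\operatorname{Var}Q\le C/n$, so the event $\Omega=\{Q\le\mathbb EQ+1\}$ has $\mathbb P(\Omega^c)\le C/n$. On $\Omega$, A2 shows that $I_n\subset[-M,M]$ for a constant $M$.

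For all data and all $(\eta,\tau)$, (1.3) gives $|\widehat{\mathrm{URE}}_n-L_n|\le C(1+Q)$. Using Lemma 3.1 on $\Omega$ and the Cauchy–Schwarz inequality on $\Omega^c$, we obtain
$$\mathbb E\sup_{\eta\in I_n,\,\tau}|\widehat{\mathrm{URE}}_n-L_n|\le Cn^{-1/4}+Cn^{-1/2}.$$
So far we have used A3 only with $1$ in place of $1/(4e)$.

Proposition 1.1 holds for every data vector. It therefore applies to $(X_i-\eta)_{i\le n}$ for all $\eta$ at once, and gives the corresponding bound for $\widehat{\mathrm{ARE}}_n$. Finally, (3.1) holds for either estimator over $I_n\times[0,\infty]$, by part I of Lemma 3.1 with $M=A\mu_n$. Taking expectations completes the proof. ∎

## 5. Discussion

Proposition 1.1 identifies the ARE as an approximation to the closed formula (1.6). The Hermite series converges to a Gaussian average of the check loss, the linear branches are the asymptotes of that average, and averaging over $Z$ restores the variance removed to allow for sample splitting.

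One can therefore also minimize (1.6) directly. It has no tuning constants, and Theorem 1.4 gives its oracle optimality when $\sup_i\nu_{p,i}/\nu_{f,i}<1$. If the past is an average of independent replicates of the future, two replicates meet this condition, whereas A3 requires eleven. When $\nu_{p,i}>\nu_{f,i}$, the adjusted variance in (1.6) is negative for small $\alpha_i$, and our argument does not cover that range.

## References

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39**, 1012–1041.

Chen, J., Lei, L., Sudijono, T., Sun, L. and Xie, T. (2025). Compound selection decisions: An almost SURE approach. arXiv:2511.11862.

Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* **46**, 33–50.

Kolmogorov, A. N. (1950). Unbiased estimates. *Izv. Akad. Nauk SSSR Ser. Mat.* **14**, 303–326.

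Krasikov, I. (2004). New bounds on the Hermite polynomials. *East J. Approx.* **10**, 355–362.

Mukherjee, G., Brown, L. D. and Rusmevichientong, P. (2015). Efficient Empirical Bayes prediction under check loss using Asymptotic Risk Estimates. arXiv:1511.00028.

Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Comm. Statist. Theory Methods* **18**, 4335–4358.

Stefanski, L. A. and Cook, J. R. (1995). Simulation-extrapolation: The measurement error jackknife. *J. Amer. Statist. Assoc.* **90**, 1247–1256.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9**, 1135–1151.

Xie, X., Kou, S. C. and Brown, L. D. (2012). SURE estimates for a heteroscedastic hierarchical model. *J. Amer. Statist. Assoc.* **107**, 1465–1479.
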